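# Sharp convergence rates for the hydrostatic approximation under the no-slip condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furukawa, Giga and Kashiwabara proved that the scaled Navier–Stokes equations in a no-slip layer converge to the primitive equations at rate $O(\varepsilon)$ in the maximal regularity norm, under an extra smoothness assumption on the data. We determine the exact exponent. If the horizontal initial velocity has $\sigma\ge0$ extra horizontal derivatives, the exponent is $\min\{2,\sigma+1-1/q\}$, globally in time and for all $1/p+1/q\le1$. For $\sigma>1/q$ the unscaled vertical velocity converges in the same norm. We prove matching lower bounds. For $p,q>3/2$ we also show that, away from $t=0$, the whole velocity converges at rate $\varepsilon^2$ without any extra smoothness.

## 1. Introduction

### 1.1 Setting

Let $\Omega=\mathbb T^2\times(-1,1)\ni(x,z)$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$, and put $\mathcal H=\partial_t-\Delta$. The scaled Navier–Stokes system for $u_\varepsilon=(v_\varepsilon,w_\varepsilon)\in\mathbb R^2\times\mathbb R$ is

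$$
\begin{gathered}
\mathcal Hv_\varepsilon+u_\varepsilon\cdot\nabla v_\varepsilon+\nabla_H\pi_\varepsilon=0,\qquad
\varepsilon^2(\mathcal Hw_\varepsilon+u_\varepsilon\cdot\nabla w_\varepsilon)+\partial_z\pi_\varepsilon=0,\\
\operatorname{div}u_\varepsilon=0,\qquad u_\varepsilon|_{z=\pm1}=0,\qquad u_\varepsilon(0)=u_0=(v_0,w_0).
\end{gathered}\tag{SNS}
$$

Setting $\varepsilon=0$ gives the primitive equations (PE). We denote their solution by $u=(v,w)$ and $\pi$. Put

$$
\mathbb E_0(I)=L^p(I;L^q(\Omega)),\qquad \mathbb E_1(I)=W^{1,p}(I;L^q)\cap L^p(I;W^{2,q}\cap W_0^{1,q}),
$$

$$
X=\{f\in B^{2-2/p}_{q,p}(\Omega):f|_{z=\pm1}=0\}.
$$

When $I$ is omitted, $I=(0,\infty)$. Throughout the paper we assume

$$
1<p,q<\infty,\qquad \frac1p+\frac1q\le1,\qquad u_0\in X,\qquad \operatorname{div}u_0=0.\tag{A}
$$

### 1.2 Previous results

Azérad and Guillén [1] proved weak convergence. In the vertically periodic case, Li and Titi [2] proved strong convergence at rate $O(\varepsilon)$. In the same case, Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona [3] proved

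$$
\|(v_\varepsilon-v,\ \varepsilon(w_\varepsilon-w))\|_{\mathbb E_1(0,T)}\le C\varepsilon \tag{1.1}
$$

for $u_0\in B^{2-2/p}_{q,p}$ and $1/p\le\min\{1-1/q,\,3/2-2/q\}$.

For no-slip walls, the best result known to me is the following.

> **Theorem (Furukawa, Giga, Kashiwabara [4]).** Assume (A), $1/p\le 3/2-2/q$, and $v_0\in B^s_{q,p}$ for some $s>2-2/p+1/q$. Then (SNS) is solvable for small $\varepsilon$, and (1.1) holds.

Estimate (1.1) shows only that $w_\varepsilon-w$ is bounded in $\mathbb E_1(0,T)$. Later work [5, 6, 7] treats other function spaces or other scalings of the viscosity, without no-slip walls. A second-order rate is known for smooth solutions of a different model, stratified flow with isopycnal diffusivity [8]. For (SNS) I know of no earlier rate better than $O(\varepsilon)$, and of no lower bound.

### 1.3 New results

Fix an even $\chi\in C_c^\infty(\mathbb R^2)$ with $\chi=1$ for $|k|\le1$ and $\chi=0$ for $|k|\ge2$. Define the *horizontal* Littlewood–Paley operators $S_j=\chi(2^{-j}D_x)$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge0$, with $S_{-1}=0$. For $\sigma\ge0$ put

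$$
X^\sigma=\{f\in X:\ \sup_j2^{j\sigma}\|\Delta_jf\|_X<\infty\}.
$$

Then $X^0=X$ and $X\cap B^{2-2/p+\sigma}_{q,p}\subset X^\sigma$. Membership in $X^\sigma$ requires no extra vertical smoothness and no compatibility condition. For $s>0$ and $0<\varepsilon\le1/2$ put

$$
\rho_s(\varepsilon)=\varepsilon^s\ \ (s<2),\qquad \rho_2(\varepsilon)=\varepsilon^2|\log\varepsilon|,\qquad \rho_s(\varepsilon)=\varepsilon^2\ \ (s>2).
$$

We always write

$$
r=\sigma+1-\frac1q .
$$

**Theorem 1 (rates).** Assume (A) and $v_0\in X^\sigma$ with $\sigma\ge0$. There are $\varepsilon_0,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$, (SNS) has a global solution $u_\varepsilon\in\mathbb E_1$, unique in every $\mathbb E_1(0,T)$, and

$$
\|v_\varepsilon-v\|_{\mathbb E_1(0,\infty)}\le C\rho_r(\varepsilon).
$$

If $\sigma>1/q$, that is, $r>1$, then $w\in\mathbb E_1$ and

$$
\|w_\varepsilon-w\|_{\mathbb E_1(0,\infty)}\le C\rho_{r-1}(\varepsilon).
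$$

**Theorem 2 (optimality).**

(a) For every $\sigma>0$ there is a datum $u_0\in X^\sigma$ satisfying (A), and belonging to $B^s_{q,p}$ for all $s<2-2/p+\sigma$, with the following properties. For every $T>0$ there is $c>0$ such that, for all small $\varepsilon$,

$$
\|v_\varepsilon-v\|_{\mathbb E_1(0,T)}\ge c\,\varepsilon^{\min\{r,2\}}.
$$

If $r\le1$, then $w\notin\mathbb E_1(0,T)$. If $1<r<3$, then $\|w_\varepsilon-w\|_{\mathbb E_1(0,T)}\ge c\,\varepsilon^{r-1}$.

(b) For every datum satisfying (A), either $u_\varepsilon=u$ for all small $\varepsilon$, or there is $c>0$ with $\|v_\varepsilon-v\|_{\mathbb E_1}\ge c\varepsilon^2$ for all small $\varepsilon$.

**Theorem 3 (second order without extra smoothness).** Assume (A) and $p,q>3/2$. Then, for small $\varepsilon$ and every $t_0>0$,

$$
\|v_\varepsilon-v\|_{L^p(0,\infty;L^q)}\le C\varepsilon^2,\qquad
\|(v_\varepsilon-v,\ w_\varepsilon-w)\|_{\mathbb E_1(t_0,\infty)}\le C(t_0)\,\varepsilon^2 .
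$$

These theorems improve [4] in four ways.

* Under the hypotheses of [4], put $\delta=s-(2-2/p+1/q)>0$. The right side of (1.1) improves to $C\rho_{1+\delta}(\varepsilon)$, which is $C\varepsilon^2$ for $\delta>1$. Moreover $w_\varepsilon\to w$ in $\mathbb E_1$ at rate $\rho_\delta(\varepsilon)$.
* The restriction $1/p\le3/2-2/q$ is removed.
* Global existence and convergence need no extra smoothness. The exponent is then $1-1/q$, and letting $\sigma\downarrow0$ in Theorem 2 shows that it cannot be raised.
* The bound $\|v_\varepsilon-v\|_{\mathbb E_1}=O(\varepsilon)$ holds for all data (A) with $v_0\in B^s_{q,p}$ if and only if $s\ge2-2/p+1/q$. In particular, the periodic theorem of [3] fails for no-slip walls.

I do not claim that the logarithm in $\rho_2$, or the restriction $p,q>3/2$ in Theorem 3, is necessary.

**Method.** We eliminate the pressure through a Neumann problem, following Grubb–Solonnikov [9] and Liu–Liu–Pego [10]. For $\varepsilon=0$ this was done in [11]. The key new estimate is Lemma 1: the viscous pressure operator converges in operator norm at rate $\varepsilon^{1-1/q}$. It also gives uniform maximal regularity for small $\varepsilon$, so no result of [4] is used. Theorem 3 combines an Aubin–Nitsche duality argument with the parameter trick of Masuda and Angenent, which was applied to (PE) in [12].

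## 2. Preliminaries

Constants in $\lesssim$ may depend on the exponents and on $u_0$, but not on $\varepsilon$ or on dyadic indices. Primes on exponents denote Hölder conjugates. In mixed norms the $x$-norm is innermost. Put

$$
Jf=\int_{-1}^zf\,dz',\qquad \bar f=\frac12\int_{-1}^1f\,dz,\qquad w[v]=-J\operatorname{div}_Hv,\qquad Q=\nabla_H\Delta_H^{-1}\operatorname{div}_H,
$$

where $Q=0$ on the horizontal zero mode. For a field $A$ with horizontal part $A_H$, put

$$
N(A,\phi)=A_H\cdot\nabla_H\phi+w[A_H]\,\partial_z\phi .
$$

For $1<\alpha,\beta<\infty$, let $\mathbb E_j[\alpha,\beta]$ be the spaces with $(\alpha,\beta)$ in place of $(p,q)$. Let $X[\alpha,\beta]$ be the corresponding time-trace space, so that $X[p,q]=X$.

Besides the Sobolev, trace and Bernstein inequalities, we use the following known facts. For (F1) and (F2) see [13].

**(F1)** The map $f\mapsto(\mathcal Hf,f(0))$ is an isomorphism $\mathbb E_1[\alpha,\beta]\to\mathbb E_0[\alpha,\beta]\times X[\alpha,\beta]$, and $\mathbb E_1[\alpha,\beta]\subset C_b([0,\infty);X[\alpha,\beta])$. The isomorphism property persists for $\mathcal H+B$ if $B$ has relative bound zero with respect to the Dirichlet Laplacian and the spectrum of $-\Delta+B$ lies in $\{\operatorname{Re}\lambda>0\}$. The inverse is *causal*: the solution on $(0,t)$ depends only on the initial value and on the force on $(0,t)$.

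**(F2)** $\mathbb E_1[\alpha,\beta]\subset H^{\theta,\alpha}(\mathbb R_+;H^{2-2\theta,\beta}(\Omega))$ for $0\le\theta\le1$.

**(F3)** ([12], Theorems 3.1 and 3.3(c) of the arXiv version.) Under (A), (PE) has a unique solution with $v\in\mathbb E_1(0,T)$ for all $T<\infty$. It is smooth on $(0,\infty)\times\overline\Omega$.

**(F4)** Suppose $|k|^{|\gamma|}|\partial^\gamma m(k)|\le M$ for $|\gamma|\le3$ and $2^{j-2}\le|k|\le2^{j+2}$, and $m(0)=0$. Then $\|m(D_x)\Delta_jf\|_{L^q_x}\le CM\|\Delta_jf\|_{L^q_x}$.

**Product estimates.** Let $1<\alpha<2p$ and $1<\beta<2q$. Apply (F2) with $\theta=1/(2p)$, and note that $1-1/p\ge1/q$. Sobolev embedding in $t$ and in $x\in\mathbb T^2$ gives

$$
\|\nabla\phi\|_{L^{\alpha^*}_tL^\beta_zL^{\beta^*}_x}\lesssim\|\phi\|_{\mathbb E_1[\alpha,\beta]},\qquad
\frac1{\alpha^*}=\frac1\alpha-\frac1{2p},\quad \frac1{\beta^*}=\frac1\beta-\frac1{2q}. \tag{2.1}
$$

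In particular, $\|\phi\|_{Z(I)}:=\|\nabla\phi\|_{L^{2p}(I;L^q_zL^{2q}_x)}\lesssim\|\phi\|_{\mathbb E_1}$. If $A_H$ vanishes at $z=-1$, then $A_H=J\partial_zA_H$. Hence

$$
\|(A_H,w[A_H])\|_{L^\infty_zL^{2q}_x}\lesssim\|\nabla A_H\|_{L^q_zL^{2q}_x}. \tag{2.2}
$$

Hölder's inequality now gives the following estimate, essentially that of Hieber and Kashiwabara [14], with a constant independent of $I$:

$$
\|N(A,\phi)\|_{\mathbb E_0(I)}\lesssim\|A_H\|_{Z(I)}\|\phi\|_{Z(I)}. \tag{2.3}
$$

The same bound holds for the product of any component of $(A_H,w[A_H])$ with any first derivative of $\phi$.

**Dyadic estimates.** For $f\in\mathbb E_1$ and $q_1,q_2\in[q,\infty]$,

$$
\|\Delta_if\|_{\mathbb E_0}\lesssim4^{-i}\|\Delta_if\|_{\mathbb E_1},\qquad
\|\Delta_if\|_{L^\infty_tL^{q_1}_zL^{q_2}_x}\lesssim2^{i(\frac1q-\frac1{q_1}-\frac2{q_2})}\|\Delta_if\|_{\mathbb E_1}. \tag{2.4}
$$

The first bound is Bernstein's inequality. For the second, note that $X\subset B^{2/q}_{q,\infty}$. Extend $f(t)$ to $\mathbb T^2\times\mathbb R$ and split it into three-dimensional dyadic blocks $f^{(l)}$, so that $\|f^{(l)}\|_q\lesssim2^{-2l/q}\|f\|_{\mathbb E_1}$. Only $l\ge i-2$ contribute to $\Delta_if$. By Bernstein's inequality each contributes at most $C2^{2i(1/q-1/q_2)}2^{l(1/q-1/q_1)}\|f^{(l)}\|_q$. Sum over $l$, and then use $\Delta_if=\sum_{|i'-i|\le1}\Delta_{i'}\Delta_if$.

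Finally, telescoping $S_if\,S_ih$ gives

$$
\Delta_j(fh)=\Delta_j\sum_{i\ge j-3}\big(\Delta_if\,S_ih+S_{i-1}f\,\Delta_ih\big). \tag{2.5}
$$

## 3. Elimination of the pressure and linear theory

### 3.1 The Helmholtz projection

Let $\nabla_\varepsilon=(\nabla_H,\varepsilon^{-1}\partial_z)$ and $\operatorname{div}_\varepsilon=\nabla_\varepsilon\cdot{}$. Reflect horizontal components evenly, and vertical components oddly, to $\mathbb T^2\times\mathbb R/4\mathbb Z$. Let $\mathbb P_\varepsilon$ be the multiplier $I-\xi_\varepsilon\otimes\xi_\varepsilon/|\xi_\varepsilon|^2$ with $\xi_\varepsilon=(k,\xi_3/\varepsilon)$, equal to $I$ at the origin.

The Marcinkiewicz conditions are invariant under dilation of a single variable. Hence $\mathbb P_\varepsilon$ is a projection on $L^q(\Omega)^3$, bounded uniformly in $\varepsilon$. Its kernel is $\nabla_\varepsilon W^{1,q}$. Its range consists of the fields orthogonal to $\nabla_\varepsilon\phi$ for all Neumann eigenfunctions $\phi=e^{ik\cdot x}\cos(m\pi(z+1)/2)$. Put also $\mathbb P_0(f,f_3)=(f-Q\bar f,0)$.

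Since $\nabla_\varepsilon(\varepsilon^2Jf)=(\varepsilon^2\nabla_HJf,\varepsilon f)$, every $f$ with horizontal spectrum in $|k|\le2^{j+2}$ satisfies

$$
\|\mathbb P_\varepsilon(0,\varepsilon f)\|_q\lesssim\varepsilon\min\{1,\varepsilon2^j\}\|f\|_q. \tag{3.1}
$$

Suppose $G$, $\partial_zG$ and $\operatorname{div}_HG$ lie in $L^q$, and $G$ vanishes on the walls. Then $(\partial_zG,-\varepsilon\operatorname{div}_HG)$ is in the range of $\mathbb P_\varepsilon$, and $\mathbb P_0(\partial_zG,0)=(\partial_zG,0)$. Therefore

$$
\|(\mathbb P_\varepsilon-\mathbb P_0)(\partial_zG,0)\|_q\lesssim\varepsilon\|\operatorname{div}_HG\|_q. \tag{3.2}
$$

### 3.2 The viscous pressure

For $U\in W^{2,q}(\Omega)^3$ put $b_\pm=\partial_zU_H|_{z=\pm1}$. Define $\mathcal B_\varepsilon U=\nabla_\varepsilon\Pi$, where, mode by mode,

$$
\operatorname{div}_\varepsilon\nabla_\varepsilon\Pi=0,\qquad \partial_z\Pi|_{z=\pm1}=-\varepsilon^2\operatorname{div}_Hb_\pm .
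$$

The horizontal zero mode of $\mathcal B_\varepsilon U$ vanishes. For $k\ne0$, with $a=\varepsilon|k|$ and $\nu=k/|k|$,

$$
\widehat{\mathcal B_\varepsilon U}(k,z)=\sum_\pm\frac{a}{\sinh2a}\Big(\pm\nu\cosh(a(1\pm z)),\ -i\sinh(a(1\pm z))\Big)\,\nu\cdot\hat b_\pm(k). \tag{3.3}
$$

The formal limit is $\mathcal B_0U=(B_0U_H,0)$, where $B_0U_H=\frac12Q(b_+-b_-)$. Put $L_\varepsilon=\mathcal H+\mathcal B_\varepsilon$ for $\varepsilon\ge0$.

**Lemma 1.** For every $1<q<\infty$ and $0<\varepsilon\le1$,

$$
\|(\mathcal B_\varepsilon-\mathcal B_0)U\|_q\le C_q\,\varepsilon^{1-1/q}\|U_H\|_{W^{2,q}}.
$$

*Proof.* Put $a_j=\varepsilon2^j$, $\zeta=1-|z|$ and $\gamma_j=\sum_\pm\|\Delta_jb_\pm\|_{L^q_x}$. The trace theorem $W^{1,q}(\Omega)\to B^{1-1/q}_{q,q}(\mathbb T^2)$ gives

$$
\sum_j2^{j(q-1)}\gamma_j^q\lesssim\|U_H\|_{W^{2,q}}^q. \tag{3.4}
$$

The scalar factors in (3.3) are smooth in $a\in[0,4]$, uniformly in $z$. For $a\ge1/4$ they and all their $(a\partial_a)$-derivatives are $O(ae^{-a\zeta/2})$. By (F4),

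$$
\|\Delta_j(\mathcal B_\varepsilon-\mathcal B_0)U(\cdot,z)\|_{L^q_x}\lesssim\big(\min\{1,a_j\}+a_je^{-a_j\zeta/8}\big)\gamma_j .
$$

By (3.4), $\sum_j\min\{1,a_j\}\gamma_j\lesssim\varepsilon^{1-1/q}\|U_H\|_{W^{2,q}}$.

For the other sum, take $\theta=1/(2(q-1))$. Since $(a_j)$ is geometric, $\sum_j(a_j\zeta)^\theta e^{-a_j\zeta/8}\le C$. Hölder's inequality gives

$$
\Big(\sum_ja_je^{-a_j\zeta/8}\gamma_j\Big)^q\lesssim\sum_j(a_j\zeta)^{-1/2}e^{-a_j\zeta/8}a_j^q\gamma_j^q .
$$

The integral of the right side over $z$ is at most $C\sum_ja_j^{q-1}\gamma_j^q$. By (3.4) this is at most $C\varepsilon^{q-1}\|U_H\|^q_{W^{2,q}}$. ∎

**Lemma 2.** Let $\varepsilon>0$, $0<T\le\infty$, $U\in\mathbb E_1(0,T)$ and $\operatorname{div}_\varepsilon U(0)=0$. Then $\operatorname{div}_\varepsilon U=0$ if and only if $L_\varepsilon U$ lies in the range of $\mathbb P_\varepsilon$. In that case $L_\varepsilon U=\mathbb P_\varepsilon\mathcal HU$.

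*Proof.* Let $-\Delta\phi=\lambda\phi$ be a Neumann eigenfunction. Put $m(t)=\int U\cdot\nabla_\varepsilon\phi=-\int\phi\operatorname{div}_\varepsilon U$, and $\Sigma=\sum_\pm\pm\int_{z=\pm1}b_\pm\cdot\nabla_H\phi$. Green's formula gives

$$
\int-\Delta U\cdot\nabla_\varepsilon\phi=\lambda m-\Sigma,\qquad \int\mathcal B_\varepsilon U\cdot\nabla_\varepsilon\phi=\Sigma .
$$

Thus $\int L_\varepsilon U\cdot\nabla_\varepsilon\phi=m'+\lambda m$, and $m(0)=0$. This proves the equivalence. The last claim follows from $\mathbb P_\varepsilon\mathcal B_\varepsilon=0$. ∎

Consequently $u_\varepsilon\in\mathbb E_1(0,T)$ solves (SNS) if and only if $U_\varepsilon=(v_\varepsilon,\varepsilon w_\varepsilon)$ solves the unconstrained problem

$$
L_\varepsilon U+\mathbb P_\varepsilon N(U,U)=0,\qquad U(0)=(v_0,\varepsilon w_0). \tag{3.5}
$$

For (PE), put $F=N(v,v)$. Averaging in $z$ and applying $Q$ gives $\nabla_H\pi=B_0v-Q\bar F$. So $(v,0)$ solves (3.5) with $\varepsilon=0$.

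### 3.3 Linear estimates and stability

**Lemma 3.** Fix $1<\alpha,\beta<\infty$, and take all spaces with these exponents. There is $\varepsilon_1>0$ such that the following holds for $0\le\varepsilon\le\varepsilon_1$. Let $\kappa\in L^{2p}(0,\infty)$. Let $\mathcal K:\mathbb E_1\to\mathbb E_0$ be linear, act pointwise in time, and satisfy

$$
\|\mathcal KE\|_{\mathbb E_0(I)}\le\|\kappa\|_{L^{2p}(I)}\|E\|_{\mathbb E_1}\quad\text{for all intervals }I.
$$

Then $E\mapsto(L_\varepsilon E+\mathcal KE,E(0))$ is an isomorphism $\mathbb E_1\to\mathbb E_0\times X$. Its inverse is causal, with norm bounded in terms of $\|\kappa\|_{L^{2p}}$ and the exponents only.

*Proof.* First let $\varepsilon=0$ and $\mathcal K=0$; this step follows [11]. By the trace inequality, $B_0$ has relative bound zero. So $-\Delta+B_0$ has compact resolvent, and its spectrum consists of eigenvalues.

Let $(-\Delta+B_0)\phi=\lambda\phi$. We may take $\phi\neq0$ to be a single horizontal mode $k$. Averaging gives $|k|^2Q\bar\phi=\lambda Q\bar\phi$. If $Q\bar\phi\ne0$, then $\lambda=|k|^2\ge1$. Otherwise $B_0\phi\perp\phi$, so $\lambda=\|\nabla\phi\|_2^2/\|\phi\|_2^2\ge\pi^2/4$. Thus (F1) applies.

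By Lemma 1 and a Neumann series, the claim for $\mathcal K=0$ holds uniformly for small $\varepsilon$. Let $\mathcal T:\mathbb E_0\to\mathbb E_1$ be the resulting causal solution operator with zero initial value.

It remains to invert $1+\mathcal K\mathcal T$ on $\mathbb E_0$. Split $(0,\infty)$ into consecutive intervals $I_1,\dots,I_M$ with $\|\mathcal T\|\,\|\kappa\|_{L^{2p}(I_m)}\le1/2$. The number $M$ is bounded in terms of $\|\kappa\|_{L^{2p}}$. With respect to $\mathbb E_0=\bigoplus_m\mathbb E_0(I_m)$, the operator $1+\mathcal K\mathcal T$ is lower triangular. Its diagonal blocks are within $1/2$ of the identity. Hence it has a causal inverse with the stated bound. ∎

By (2.3), Lemma 3 with exponents $(p,q)$ applies to $\mathcal KE=\mathbb P_\varepsilon[N(A,E)+N(E,A')]$. The bounds are uniform for $A,A'$ in bounded subsets of $\mathbb E_1$.

**Lemma 4.** Let $0\le\varepsilon\le\varepsilon_1$. Solutions of (3.5) are unique in $\mathbb E_1(0,T)$. Moreover, for each $M$ there are $\eta,C>0$, independent of $\varepsilon$, with the following property. Suppose $\|U^a\|_{\mathbb E_1}\le M$, and put

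$$
R=L_\varepsilon U^a+\mathbb P_\varepsilon N(U^a,U^a),\qquad \delta=\|R\|_{\mathbb E_0}+\|U^a(0)-(v_0,\varepsilon w_0)\|_X .
$$

If $\delta\le\eta$, then (3.5) has a solution $U_\varepsilon\in\mathbb E_1$ with $\|U_\varepsilon-U^a\|_{\mathbb E_1}\le C\delta$.

*Proof.* The difference $E$ of two solutions $U,U'$ satisfies $L_\varepsilon E+\mathbb P_\varepsilon[N(U,E)+N(E,U')]=0$ and $E(0)=0$. Extend $U,U'$ to the half-line. Causality gives $E=0$ on $(0,T)$.

For existence, $E=U_\varepsilon-U^a$ must solve

$$
L_\varepsilon E+\mathbb P_\varepsilon[N(U^a,E)+N(E,U^a)]=-R-\mathbb P_\varepsilon N(E,E),\qquad E(0)=(v_0,\varepsilon w_0)-U^a(0).
$$

By Lemma 3 and (2.3), this defines a contraction on a ball of radius $C\delta$ when $\delta$ is small. ∎

## 4. Regularity of the hydrostatic solution

In this section $v_0\in X^\sigma$ with $\sigma\ge0$.

**Lemma 5.** We have $v\in\mathbb E_1(0,\infty)$ and $\|(1-S_j)v\|_{\mathbb E_1}+\|\Delta_jv\|_{\mathbb E_1}\lesssim2^{-j\sigma}$.

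*Proof. Large times.* Let $1/\alpha+1/\beta\le1$ and $t_0\ge1$. Let $Y(t)$ be the $Z(t_0,t)$-norm of $v$ formed with exponents $(\alpha,\beta)$. By (F3) it is finite and continuous, and $Y(t_0)=0$. Lemma 3 and (2.3) give

$$
Y(t)\le C\|v(t_0)\|_{X[\alpha,\beta]}+CY(t)^2,
$$

with $C$ independent of $t_0$ and $t$. Hence $\liminf_{t\to\infty}\|v(t)\|_{X[\alpha,\beta]}=0$ implies that $v\in\mathbb E_1[\alpha,\beta]$ on $(1,\infty)$. This in turn implies $\liminf_{t\to\infty}\|v(t)\|_{W^{2,\beta}}=0$.

The energy identity gives $\liminf_{t\to\infty}\|v(t)\|_{H^1}=0$. Apply the two implications successively with $(\alpha,\beta)=(2,2)$, $(q',q)$ and $(p,q)$. This is possible because $X[2,2]=H^1_0$, $H^2\subset B^{2/q}_{q,q'}$ and $W^{2,q}\subset B^{2-2/p}_{q,p}$. We obtain $v\in\mathbb E_1$.

*Horizontal regularity.* Note that $(1-S_j)N(S_{j-2}v,S_{j-2}v)=0$. Split $(0,\infty)$ into consecutive intervals $I_m$, and put $f_j^m=\|(1-S_j)F\|_{\mathbb E_0(I_m)}$. Use (2.3), and apply the causal linear estimate to $(1-S_{j-2})v$. For $j\ge2$ this gives

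$$
f_j^m\lesssim\|v\|_{Z(I_m)}\|(1-S_{j-2})v\|_{Z(I_m)},\qquad\text{so}\qquad
f_j^m\le C_1\|v\|_{Z(I_m)}\Big(2^{-j\sigma}+\sum_{l\le m}f^l_{j-2}\Big).
$$

Here $C_1$ does not depend on the partition. Choose a finite partition with $C_1\|v\|_{Z(I_m)}\le2^{-2\sigma-1}$. Induction on $m$, and for fixed $m$ on $j$, gives $f_j^m\lesssim2^{-j\sigma}$. One more application of the linear estimate finishes the proof. ∎

Next we study $w$. Write $F=F^1+\partial_zG$ with $F^1=\operatorname{div}_H(v\otimes v)$ and $G=wv$. Define the distributions

$$
d_\pm=\operatorname{div}_H\partial_zv|_{z=\pm1},\qquad \ell=\frac{1+z}2d_++\frac{1-z}2d_-,\qquad y=\operatorname{div}_HJ\big(F^1-\overline{F^1}\big).
$$

Since $\partial_z^2Jf=J\partial_z^2f+\partial_zf|_{z=-1}$, we have $\mathcal Hw=-J\operatorname{div}_H\mathcal Hv+d_-$. Inserting $\mathcal Hv=-B_0v-F+Q\bar F$ gives

$$
\mathcal Hw=\ell+y+\operatorname{div}_HG. \tag{4.1}
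$$

The defect of $u$ in the vertical momentum equation is

$$
g=\mathcal Hw+\operatorname{div}_HG+\partial_z(w^2).
$$

Put $\mathbb Y=L^p_tL^\infty_zL^q_x$, and recall that $1-r=1/q-\sigma$.

**Lemma 6.** The following estimates hold, where $o(\cdot)$ refers to $j\to\infty$.

1. $\|\Delta_jF^1\|_{\mathbb E_0}\lesssim2^{-jr}$.
2. $\|(1-z)^{-1/q'}\Delta_j\operatorname{div}_HG\|_{\mathbb E_0}\lesssim(1+j)2^{-j\sigma}$.
3. $\|\Delta_j\ell\|_{\mathbb Y}\lesssim2^{j(1-r)}$ and $\|\Delta_jy\|_{\mathbb Y}=o(2^{j(1-r)})$.
4. $\|\Delta_j(g-\ell)\|_{\mathbb E_0}=o(2^{j(1-r)})$ and $\|\Delta_jg\|_{\mathbb E_0}+\|\Delta_j\mathcal Hw\|_{\mathbb E_0}\lesssim2^{j(1-r)}$.
5. $\operatorname{div}_HG\in\mathbb E_0$.
6. $\|\Delta_jw\|_{\mathbb E_1}\lesssim1+2^{j(1-r)}$. If $\mathcal Hw\in\mathbb E_0$, in particular if $r>1$, then $w\in\mathbb E_1$.

*Proof.* By (2.4) and Lemma 5,

$$
\|\Delta_iv\|_{\mathbb E_0}\lesssim2^{-i(2+\sigma)},\qquad \|S_iv\|_{L^\infty}\lesssim2^{i/q},\qquad
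\|S_iv\|_{L^\infty_tL^{q_1}_zL^\infty_x}\lesssim(1+i)2^{i(\frac1q-\frac1{q_1})}. \tag{4.2}
$$

*Item 1* follows from (2.5) and the first two bounds in (4.2).

*Item 2.* We have $w=\int_z^1\operatorname{div}_Hv\,dz'$. Hölder's inequality in $z$, Bernstein's inequality and (2.4) give

$$
\|(1-z)^{-1/q'}\Delta_iw\|_{\mathbb Y}\lesssim2^{-i(1+\sigma)},\qquad \|(1-z)^{-1/q'}S_iw\|_{L^\infty}\lesssim2^i .
$$

Insert these in (2.5), and use (4.2) with $q_1=q$. This gives $\|(1-z)^{-1/q'}\Delta_jG\|_{\mathbb E_0}\lesssim(1+j)2^{-j(1+\sigma)}$, and item 2 follows.

*Item 3.* The bound on $\ell$ follows from (3.4) applied to $\Delta_jv$. For $y$, use (2.5) and (4.2) with $q_1=\max\{q,q'\}<\infty$:

$$
\|\Delta_jy\|_{\mathbb Y}\lesssim4^j\|\Delta_j(v\otimes v)\|_{L^p_tL^1_zL^q_x}\lesssim(1+j)2^{-j/q_1}2^{j(1-r)}.
$$

*Item 4.* We have $\partial_z(w^2)=-2w[v]\operatorname{div}_Hv$, which lies in $\mathbb E_0$ by (2.3). For $j\ge3$, the operator $\Delta_j$ annihilates the same expression with $v$ replaced by $S_{j-3}v$. So (2.3) and Lemma 5 give $\|\Delta_j\partial_z(w^2)\|_{\mathbb E_0}\lesssim2^{-j\sigma}$. Combine this with (4.1) and items 2 and 3.

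*Item 6.* Each $\Delta_jw=w[\Delta_jv]$ lies in $\mathbb E_1$, and its initial value $\Delta_jw_0$ is bounded in $X$. So (F1) and item 4 give the first claim. If $\mathcal Hw\in\mathbb E_0$, solve the Dirichlet heat problem with force $\mathcal Hw$ and initial value $w_0$. The solution lies in $\mathbb E_1$ and has the same dyadic blocks as $w$, so it equals $w$.

*Item 5.* It suffices to use the bounds above with $\sigma=0$. For $j\ge1$, split $\Delta_jw=w^1+w^2$ into solutions of the Dirichlet problems

$$
\mathcal Hw^1=\Delta_j\operatorname{div}_HG,\quad w^1(0)=\Delta_jw_0;\qquad \mathcal Hw^2=\Delta_j(\ell+y),\quad w^2(0)=0 .
$$

By (F1) and item 2, $\|w^1\|_{\mathbb E_1}\lesssim1+j$. The inequality $\|w^1\|_{L^\infty_zL^q_x}\lesssim\|w^1\|_q^{1-1/q}\|\partial_zw^1\|_q^{1/q}$ and Bernstein's inequality then give

$$
\|w^1\|_{\mathbb Y}\lesssim(1+j)2^{j(1/q-2)}.
$$

The Dirichlet heat semigroup is the product of the horizontal heat semigroup and a positive, sub-Markovian semigroup in $z$. On the $j$-th block its norm on $L^\infty_zL^q_x$ is therefore at most $Ce^{-c4^jt}$. Duhamel's formula and item 3 give $\|w^2\|_{\mathbb Y}\lesssim2^{j(1/q-2)}$.

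Thus $\|\nabla_H\Delta_jw\|_{\mathbb Y}\lesssim(1+j)2^{-j/q'}$; for $j=0$ this is trivial. By Bernstein's inequality, $\nabla_Hw\in L^p_tL^\infty_zL^{\tilde q}_x$ for some $\tilde q>q$. By (2.4), $v\in L^\infty_tL^q_zL^{q_2}_x$ for every $q_2<\infty$. Hence $v\cdot\nabla_Hw\in\mathbb E_0$. Finally, $w\operatorname{div}_Hv\in\mathbb E_0$ by (2.3). ∎

## 5. Proof of Theorem 1

From now on $V=v_\varepsilon-v$ and $W=w_\varepsilon-w=w[V]$. Uniqueness is contained in Lemma 4.

### 5.1 The case $r\le1$

Choose $n$ with $1\le\varepsilon2^n<2$. Put $S=S_n$ and $U^a=(v,\varepsilon Sw)$. Then $U^a$ is bounded in $\mathbb E_1$, and its initial error $(0,\varepsilon(1-S)w_0)$ is $O(\varepsilon)$ in $X$.

By Lemma 2 and $\mathbb P_\varepsilon(\nabla_H\pi,0)=0$,

$$
L_\varepsilon(Sv,\varepsilon Sw)=\mathbb P_\varepsilon(-SF,\ \varepsilon S\mathcal Hw).
$$

By (3.5) with $\varepsilon=0$, we have $L_0((1-S)v,0)=-\mathbb P_0((1-S)F,0)$. The residual is therefore $R=R_1+R_2+R_3+R_4$, where

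$$
\begin{aligned}
R_1&=\mathbb P_\varepsilon(0,\varepsilon S\mathcal Hw),& R_2&=\mathbb P_\varepsilon(0,\varepsilon N(v,Sw)),\\
R_3&=(\mathcal B_\varepsilon-\mathcal B_0)((1-S)v,0),& R_4&=(1-S)(\mathbb P_\varepsilon-\mathbb P_0)(F,0).
\end{aligned}
$$

By (3.1) and Lemma 6(4),

$$
\|R_1\|_{\mathbb E_0}\lesssim\sum_{j\le n}\varepsilon^22^{j(2-r)}\lesssim\varepsilon^r .
$$

For $R_2$, write $N(v,\Delta_jw)=N(S_jv,\Delta_jw)+N((1-S_j)v,\Delta_jw)$. Apply (3.1) to the first term and Lemma 5 to the second. With (2.3) and Lemma 6(6),

$$
\|R_2\|_{\mathbb E_0}\lesssim\sum_{j\le n}(\varepsilon^22^j+\varepsilon2^{-j\sigma})2^{j(1-r)}\lesssim\varepsilon^r .
$$

No logarithm occurs, because $r=1$ implies $\sigma>0$.

By Lemmas 1 and 5, $\|R_3\|_{\mathbb E_0}\lesssim\varepsilon^{1-1/q}\varepsilon^\sigma=\varepsilon^r$. By (3.2) and Lemma 6(1),(5),

$$
\|R_4\|_{\mathbb E_0}\lesssim\|(1-S)F^1\|_{\mathbb E_0}+\varepsilon\|\operatorname{div}_HG\|_{\mathbb E_0}\lesssim\varepsilon^r .
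$$

Lemma 4 now gives a global solution with $\|V\|_{\mathbb E_1}\lesssim\varepsilon^r$.

### 5.2 The case $r>1$

Now $w\in\mathbb E_1$ by Lemma 6(6). Take $U^a=(v,\varepsilon w)$, which has the correct initial value. By Lemma 2, $R=\mathbb P_\varepsilon(0,\varepsilon g)$. By (3.1) and Lemma 6(4),

$$
\|\Delta_jR\|_{\mathbb E_0}\lesssim\varepsilon\min\{1,\varepsilon2^j\}2^{j(1-r)}. \tag{5.1}
$$

The sum over $j$ is $O(\rho_r(\varepsilon))$. Lemma 4 gives a global solution, and $E=(V,\varepsilon W)$ satisfies $\|E\|_{\mathbb E_1}\lesssim\rho_r(\varepsilon)$. This proves the estimate for $V$. For $1<r<2$ it also proves the estimate for $W$.

Let $r\ge2$, so that $\sigma>1$ and $\nabla_Hv\in\mathbb E_1$. Let $\tau_h$ be horizontal translation by $h$ with $|h|\le\varepsilon$, and put $\delta_h=\tau_h-1$. Then $\|\delta_hU^a\|_{\mathbb E_1}\lesssim\varepsilon$. By (5.1),

$$
\|\delta_hR\|_{\mathbb E_0}\lesssim\varepsilon\sum_j\min\{1,\varepsilon2^j\}^22^{j(1-r)}\lesssim\varepsilon\rho_{r-1}(\varepsilon).
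$$

Apply $\delta_h$ to $L_\varepsilon E+\mathbb P_\varepsilon[N(U_\varepsilon,E)+N(E,U^a)]=-R$. We obtain

$$
L_\varepsilon\delta_hE+\mathbb P_\varepsilon[N(U_\varepsilon,\delta_hE)+N(\delta_hE,U^a)]
=-\delta_hR-\mathbb P_\varepsilon[N(\delta_hU_\varepsilon,\tau_hE)+N(\tau_hE,\delta_hU^a)],
$$

with $\delta_hE(0)=0$. Lemma 3 gives

$$
\|\delta_hE\|_{\mathbb E_1}\lesssim\varepsilon\rho_{r-1}(\varepsilon)+\rho_r(\varepsilon)\big(\varepsilon+\|\delta_hE\|_{\mathbb E_1}\big).
$$

For small $\varepsilon$ it follows that $\|\delta_hE\|_{\mathbb E_1}\lesssim\varepsilon\rho_{r-1}(\varepsilon)$.

Let $\varphi_\varepsilon$ be a standard horizontal mollifier supported in $|h|\le\varepsilon$. Write

$$
W=(W-\varphi_\varepsilon*W)-J\sum_{i=1}^2(\partial_i\varphi_\varepsilon)*V_i .
$$

We have $\int\partial_i\varphi_\varepsilon=0$ and $\|\partial_i\varphi_\varepsilon\|_1\lesssim\varepsilon^{-1}$. So both terms are bounded in $\mathbb E_1$ by $C\varepsilon^{-1}\sup_{|h|\le\varepsilon}\|\delta_hE\|_{\mathbb E_1}\lesssim\rho_{r-1}(\varepsilon)$. ∎

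## 6. Proof of Theorem 2

### 6.1 An inverse inequality

Fix $0<T\le\infty$ and put $e_\varepsilon=\|V\|_{\mathbb E_1(0,T)}$. Constants may now depend on $T$. For finite $T$, the estimates of Section 2 are applied to a bounded extension of $V|_{(0,T)}$. By Theorem 1, $v_\varepsilon$ is bounded in $\mathbb E_1$. Put

$$
\mathcal D=\mathcal HV+N(v_\varepsilon,V)+N(V,v),
$$

$$
g_\varepsilon=\mathcal Hw_\varepsilon+u_\varepsilon\cdot\nabla w_\varepsilon=\operatorname{div}_H(-\mathcal HJv_\varepsilon+w_\varepsilon v_\varepsilon)+\partial_z(w_\varepsilon^2). \tag{6.1}
$$

The same divergence form holds for $g$. The equations give

$$
\mathcal D=-\nabla_H(\pi_\varepsilon-\pi),\qquad \partial_z\pi_\varepsilon=-\varepsilon^2g_\varepsilon,\qquad \partial_z\mathcal D=\varepsilon^2\nabla_Hg_\varepsilon. \tag{6.2}
$$

For $k\ne0$ and $\psi\in C_c^\infty(-1,1)$, let $[f]_{k,\psi}$ be the $L^p(0,T)$-norm of $\int\hat f(t,k,z)\psi(z)\,dz$.

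By (2.3), $\|\mathcal D\|_{\mathbb E_0(0,T)}\lesssim e_\varepsilon$. So (6.2) gives $\varepsilon^2|k|[g_\varepsilon]_{k,\psi}\le C_\psi e_\varepsilon$. By (2.2), the functions $\mathcal HJV$, $w_\varepsilon v_\varepsilon-wv$ and $w_\varepsilon^2-w^2$ are $O(e_\varepsilon)$ in $\mathbb E_0(0,T)$. So (6.1) gives $[g_\varepsilon-g]_{k,\psi}\le C_\psi|k|e_\varepsilon$. Therefore

$$
\varepsilon^2|k|\,[g]_{k,\psi}\le C_\psi(1+\varepsilon^2|k|^2)\,e_\varepsilon. \tag{6.3}
$$

### 6.2 Proof of (b)

Take $T=\infty$. If $[g]_{k,\psi}\ne0$ for some $k\neq0$ and $\psi$, then (6.3) gives $e_\varepsilon\ge c\varepsilon^2$.

Otherwise $g$ equals its horizontal mean. Since $w$ has horizontal mean zero, this is the horizontal mean of $\partial_z(w^2)\in\mathbb E_0$. Lemma 6(5) then gives $\mathcal Hw\in\mathbb E_0$, and Lemma 6(6) gives $w\in\mathbb E_1$. So $u$ solves (SNS) with pressure $\pi-\varepsilon^2Jg$. By uniqueness, $u_\varepsilon=u$.

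### 6.3 Proof of (a)

We may assume $T<\infty$.

**The datum.** Fix a nonzero $\phi\in C_c^\infty(1,2)$ with $\phi\ge0$. Put

$$
\Psi=\sum_{j\ge1}2^{-j(r+2/p')}\sin(2^jx_1)\,\phi(2^j(1-z)),\qquad u_0=(\partial_z\Psi,\,0,\,-\partial_1\Psi).
$$

The $j$-th term of $u_0$ is $\Delta_ju_0$. It is solenoidal and compactly supported in $\Omega$. Its $W^{m,q}$-norm is $O(2^{j(m-\sigma-2/p')})$ for every integer $m\ge0$. By interpolation, its $B^s_{q,p}$-norm is $O(2^{j(s-\sigma-2/p')})$ for $s>0$. Since $2/p'=2-2/p$, the datum has the stated regularity.

**A lower bound for $g$.** Let $\mu=2^j$ and $k_j=(\mu,0)$. A hat now denotes the $k_j$-th Fourier coefficient, which is unchanged by $\Delta_j$. The function

$$
\Theta(t,z)=e^{-3\mu^2t-2\mu(1-z)}
$$

solves $(-\partial_t+\mu^2-\partial_z^2)\Theta=0$. The no-slip condition forces both $\hat w$ and $\partial_z\hat w=-ik_j\cdot\hat v$ to vanish on the walls. Testing (4.1) with $\Theta$ therefore produces no wall terms:

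$$
\int\hat w(T)\Theta(T)\,dz-\int\hat w_0\Theta(0)\,dz=\int_0^T\!\!\int\big(\hat\ell+\hat y+\widehat{\operatorname{div}_HG}\big)\Theta\,dz\,dt .
$$

The first term is $O(\mu e^{-3\mu^2T})$. The second has modulus $c_0\mu^{-r-2/p'}$, with $c_0>0$ independent of $j$. Also

$$
\|\Theta\|_{L^{p'}_tL^1_z}\lesssim\mu^{-2/p'-1},\qquad \|(1-z)^{1/q'}\Theta\|_{L^{p'}_tL^{q'}_z}\lesssim\mu^{-2/p'-2/q'} .
$$

Put $D_j=\sum_\pm\|\hat d_\pm\|_{L^p(0,T)}$. Lemma 6(2),(3) yield, for large $j$,

$$
\mu^{-r}\lesssim\mu^{-1}D_j+o(\mu^{-r})+(1+j)\mu^{-\sigma-2/q'} .
$$

Since $\sigma+2/q'=r+1/q'$, the last term is also $o(\mu^{-r})$. Hence $D_j\ge c\mu^{1-r}$ for large $j$.

Choose $\psi_\pm\in C_c^\infty(-1,1)$ with $\int\frac{1\pm z}2\psi_\pm=1$ and $\int\frac{1\mp z}2\psi_\pm=0$. Then $\int\hat\ell\psi_\pm\,dz=\hat d_\pm$. By Lemma 6(4),

$$
\sum_\pm[g]_{k_j,\psi_\pm}\ge c\,2^{j(1-r)}\quad\text{for all large }j. \tag{6.4}
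$$

**The horizontal velocity.** Use (6.3) and (6.4) with $1\le\varepsilon2^j<2$. This gives $e_\varepsilon\ge c\varepsilon^r$. Using one fixed large $j$ instead gives $e_\varepsilon\ge c\varepsilon^2$.

**The vertical velocity for $r\le1$.** If $w\in\mathbb E_1(0,T)$, then $g=\mathcal Hw+N(v,w)\in\mathbb E_0(0,T)$. The Riemann–Lebesgue lemma then gives $[g]_{k_j,\psi_\pm}\to0$, contradicting (6.4).

**The vertical velocity for $1<r<3$.** Put $\tilde e_\varepsilon=e_\varepsilon+\|W\|_{\mathbb E_1(0,T)}$, and take $1\le\varepsilon2^j<2$. With $\Gamma=v\otimes V+V\otimes v+V\otimes V$,

$$
\operatorname{div}_H\mathcal D=\partial_z\big[-\mathcal HW+\operatorname{div}_H(Wv_\varepsilon+wV)\big]+\operatorname{div}_H\operatorname{div}_H\Gamma .
$$

By (2.3), the bracket is $O(\tilde e_\varepsilon)$ in $\mathbb E_0(0,T)$. So is $g_\varepsilon-g=\mathcal HW+N(v_\varepsilon,W)+N(V,w)$.

Since $\sigma>1/q$, (2.4) gives $\|S_iv\|_\infty\lesssim1$ and $\|S_iV\|_\infty\lesssim2^{i/q}e_\varepsilon$. By (2.5), (4.2) and $e_\varepsilon\lesssim\varepsilon$,

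$$
4^j\|\Delta_j\Gamma\|_{\mathbb E_0(0,T)}\lesssim e_\varepsilon+2^{j/q}e_\varepsilon^2\lesssim e_\varepsilon .
$$

Now test $\partial_z\operatorname{div}_H\mathcal D=\varepsilon^2\Delta_Hg_\varepsilon$ with $e^{-ik_j\cdot x}\psi_\pm$. This gives $[g]_{k_j,\psi_\pm}\lesssim\tilde e_\varepsilon$. By (6.4), $\tilde e_\varepsilon\ge c\varepsilon^{r-1}$. For $r<3$ we have $e_\varepsilon\lesssim\rho_r(\varepsilon)=o(\varepsilon^{r-1})$, so the lower bound for $W$ follows. ∎

## 7. Proof of Theorem 3

By Section 5.1 with $\sigma=0$, the solutions $U_\varepsilon$ exist and are bounded in $\mathbb E_1$.

**Step 1: duality.** Put $J^*f=\int_z^1f\,dz'$. For a horizontal field $\Phi$ vanishing on the walls, define

$$
(N^*\Phi)_i=-N(v_\varepsilon,\Phi_i)+J^*\big(\partial_zv\cdot\partial_i\Phi-\partial_iv\cdot\partial_z\Phi\big),\qquad i=1,2 .
$$

Since $p,q>3/2$, we have $p'<2p$ and $q'<2q$. So (2.1) holds with $(\alpha,\beta)=(p',q')$. Together with (2.2) and Hölder's inequality, it gives

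$$
\|N^*\Phi\|_{L^{p'}(I;L^{q'})}\lesssim\big(\|v_\varepsilon\|_{Z(I)}+\|v\|_{Z(I)}\big)\|\Phi\|_{\mathbb E_1[p',q']}. \tag{7.1}
$$

In the $J^*$ term we used $L^q_z\cdot L^{q'}_z\subset L^1_z$.

For smooth fields we have the identity

$$
\partial_iJ^*(\partial_zv\cdot\Phi)=J^*(\partial_zv\cdot\partial_i\Phi-\partial_iv\cdot\partial_z\Phi)-\partial_iv\cdot\Phi .
$$

Integration by parts then shows that

$$
\iint\big(N(v_\varepsilon,V)+N(V,v)\big)\cdot\Phi=\iint V\cdot N^*\Phi .
$$

By (2.3), (7.1) and density, this holds for our $v,v_\varepsilon,V$ and all $\Phi\in\mathbb E_1[p',q']$.

Let $T<\infty$ and $f\in L^{p'}(0,T;L^{q'})$. After reversing time, Lemma 3 and (7.1) provide a solution of

$$
(-\partial_t-\Delta+\mathcal B_0)(\Phi,0)+\mathbb P_0(N^*\Phi,0)=\mathbb P_0(f,0),\qquad \Phi(T)=0 .
$$

Its $\mathbb E_1[p',q']$-norm on $(0,T)$ is at most $C\|f\|_{L^{p'}L^{q'}}$, with $C$ independent of $T$ and $\varepsilon$. Averaging gives $(-\partial_t-\Delta_H)Q\bar\Phi=0$, so $Q\bar\Phi=0$. Thus $(\Phi,w[\Phi])$ is solenoidal and vanishes on the walls.

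Since $Q\bar V=0$, the field $V$ is orthogonal to all $z$-independent gradients. Using $V(0)=0$ and (6.2), we obtain

$$
\iint V\cdot f=\iint\mathcal D\cdot\Phi=\iint\partial_z\pi_\varepsilon\,w[\Phi]=-\varepsilon^2\iint g_\varepsilon\,w[\Phi].
$$

By (6.1) and (2.2), $g_\varepsilon$ is the divergence of a field bounded in $\mathbb E_0$. Also $\|\nabla w[\Phi]\|_{L^{p'}L^{q'}}\lesssim\|f\|_{L^{p'}L^{q'}}$. Integrate by parts, take the supremum over $f$, and let $T\to\infty$. This gives

$$
\|V\|_{\mathbb E_0}\lesssim\varepsilon^2. \tag{7.2}
$$

**Step 2: uniform horizontal smoothing.** For $\xi\in\mathbb C^2$ consider

$$
L_\varepsilon U+\mathbb P_\varepsilon N(U,U)=\xi\cdot\nabla_HU,\qquad U(0)=U_\varepsilon(0).
$$

Linearize at $U_\varepsilon$ and use Lemma 3 as in the proof of Lemma 4. For $|\xi|\le c$, with $c$ independent of $\varepsilon$, a uniform contraction gives a solution $U^\xi$. It is holomorphic in $\xi$ and uniformly bounded in $\mathbb E_1$.

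For real $\xi$, the function $U^\xi(t,x-t\xi,z)$ lies in $\mathbb E_1$ and solves (3.5). By uniqueness, $U^\xi(t,x,z)=U_\varepsilon(t,x+t\xi,z)$. Cauchy's estimates at $\xi=0$ give

$$
\|t^{|\gamma|}\partial_x^\gamma U_\varepsilon\|_{\mathbb E_1}\le C_\gamma .
$$

The same argument applies to $(v,0)$ with $\varepsilon=0$.

Hence, for each $t_1>0$, every horizontal derivative of $v$, $v_\varepsilon$ and $w_\varepsilon=w[v_\varepsilon]$ is bounded in $\mathbb E_1(t_1,\infty)$, uniformly in $\varepsilon$. Consequently every horizontal derivative of $g_\varepsilon$ is uniformly bounded in $\mathbb E_0(t_1,\infty)$.

**Step 3: localization in time.** By (6.2), $\mathcal D-\varepsilon^2\nabla_HJg_\varepsilon$ is a $z$-independent gradient. Applying $\mathbb P_0$ and using $Q\bar V=0$ gives

$$
L_0(V,0)+\mathbb P_0\big(N(v_\varepsilon,V)+N(V,v),0\big)=\varepsilon^2\mathbb P_0(\nabla_HJg_\varepsilon,0). \tag{7.3}
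$$

Multiply by a smooth cutoff $\theta(t)$ that vanishes for $t\le t_0/4$ and equals $1$ for $t\ge t_0/2$. The extra force $\theta'V$ is $O(\varepsilon^2)$ in $\mathbb E_0$ by (7.2). Lemma 3 and Step 2 give $\|V\|_{\mathbb E_1(t_0/2,\infty)}\le C(t_0)\varepsilon^2$.

Now differentiate (7.3) in $x_i$, and use a cutoff that vanishes for $t\le t_0/2$ and equals $1$ for $t\ge t_0$. The additional forces are

$$
\theta'\partial_iV\qquad\text{and}\qquad \theta\big[N(\partial_iv_\varepsilon,V)+N(V,\partial_iv)\big].
$$

Both are $O(\varepsilon^2)$ in $\mathbb E_0$, by the bound just proved, (2.3) and Step 2. Lemma 3 gives $\|\nabla_HV\|_{\mathbb E_1(t_0,\infty)}\le C(t_0)\varepsilon^2$. Since $W=-J\operatorname{div}_HV$, the same bound holds for $W$. ∎

## References

1. P. Azérad, F. Guillén, *Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics*, SIAM J. Math. Anal. 33 (2001), 847–859.
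2. J. Li, E. S. Titi, *The primitive equations as the small aspect ratio limit of the Navier–Stokes equations: rigorous justification of the hydrostatic approximation*, J. Math. Pures Appl. 124 (2019), 30–58.
3. K. Furukawa, Y. Giga, M. Hieber, A. Hussein, T. Kashiwabara, M. Wrona, *Rigorous justification of the hydrostatic approximation for the primitive equations by scaled Navier–Stokes equations*, Nonlinearity 33 (2020), 6502–6516.
4. K. Furukawa, Y. Giga, T. Kashiwabara, *The hydrostatic approximation for the primitive equations by the scaled Navier–Stokes equations under the no-slip boundary condition*, J. Evol. Equ. 21 (2021); arXiv:2006.02300.
5. K. Furukawa, T. Kashiwabara, *Justification of the hydrostatic approximation of the primitive equations in anisotropic space $L^\infty_HL^q_{x_3}(\mathbb T^3)$*, arXiv:2109.02879.
6. K. Furukawa, Y. Giga, M. Hieber, A. Hussein, T. Kashiwabara, M. Wrona, *The three limits of the hydrostatic approximation*, arXiv:2312.03418.
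7. V. Lemarié, *From anisotropic Navier–Stokes equations to primitive equations for the ocean and atmosphere*, arXiv:2406.01104.
8. R. Bianchini, V. Duchêne, *On the hydrostatic limit of stably stratified fluids with isopycnal diffusivity*, arXiv:2206.01058.
9. G. Grubb, V. A. Solonnikov, *Boundary value problems for the nonstationary Navier–Stokes equations treated by pseudo-differential methods*, Math. Scand. 69 (1991), 217–290.
10. J.-G. Liu, J. Liu, R. L. Pego, *Stability and convergence of efficient Navier–Stokes solvers via a commutator estimate*, Comm. Pure Appl. Math. 60 (2007), 1443–1487.
11. Y. Giga, M. Gries, M. Hieber, A. Hussein, T. Kashiwabara, *Bounded $H^\infty$-calculus for the hydrostatic Stokes operator on $L^p$-spaces and applications*, Proc. Amer. Math. Soc. 145 (2017), 3865–3876.
12. Y. Giga, M. Gries, M. Hieber, A. Hussein, T. Kashiwabara, *Analyticity of solutions to the primitive equations*, Math. Nachr. 293 (2020), 284–304; arXiv:1710.04860.
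13. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
14. M. Hieber, T. Kashiwabara, *Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces*, Arch. Ration. Mech. Anal. 221 (2016), 1077–1115.
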